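\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\States}{\mathbb{S}}
\newcommand{\PRA}{\mathbf{PRA}}
\newcommand{\EM}{\mathbf{EM}_1}
\newcommand{\HA}{\mathbf{HA}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\Succ}{\mathsf{succ}}
\newcommand{\atom}[1]{\langle #1\rangle}
\newcommand{\bt}{\mathrm{bt}}
\newcommand{\Prefix}{\mathit{Prefix}}

\title{Interactive Realizers and Backtracing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Interactive Realizability Theorem of Berardi and
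de'Liguoro for quantifier free arithmetic with $\Sigma^0_1$ excluded middle.
Our realizer follows false formulas from the conclusion of a derivation to an
axiom, and returns the counterexample it finds there. It converges because the
same walk can be made in the union of a chain of states, where it asks finitely
many questions. The proof needs no monad, no calculus of realizers and no
operation for merging them.
\end{abstract}

\section{Introduction}

A classical proof may appeal to facts that no program can decide, and yet say
precisely how to compute a witness for its conclusion. One explanation, rooted
in Hilbert's substitution method \cite{HB39}, Gold's limiting recursion
\cite{Gold65} and Coquand's games \cite{Coq95}, is that the program may guess
those facts. When a guess leads to a false conclusion, the proof shows how to
improve it.

Take the question whether $\exists y\,\PP(\vec m,y)$ holds, with $\PP$
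primitive recursive. A learner keeps a finite list of witnesses, her
\emph{state of knowledge}, and answers ``no'' unless a witness is on the list.
Every state thus gives a provisional truth value to each formula that involves
such questions. An \emph{interactive realizer} of a formula reads the state
and proposes new witnesses to add. It may propose nothing only if the formula
is true, and its proposals must stabilize along every growing sequence of
states.

Berardi and de'Liguoro \cite{BdL10} proved that each derivation in the
quantifier free theory $\PRA+\EM$ yields such a realizer, even when the values
of the free variables themselves change with the state. They interpret terms
and formulas in a monad of state dependent objects, and obtain convergence from
a density theorem for what they call global functions. At an inference with two
premises they run both realizers and \emph{merge} the proposals. The later
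treatments of interactive realizability discussed in Section~\ref{sec:related}
also build a term for every rule, and combine the proposals of subproofs.

We reach the same theorem by reading the derivation in the opposite direction.
If the conclusion is true in the current state, there is nothing to propose. If
it is false, then some numerical instance of a premise is false, and we can
compute which. Repeating this step we arrive at a false axiom. The only axioms
that can be false are those saying that a witness makes the answer ``yes'', and
a false one displays a witness missing from the state. We propose that witness.
Since only one branch is visited, there is never anything to merge.

Convergence is then proved once, for the whole walk, with no induction on terms
or derivations. The walk ends because the derivation is finite, whether or not
the state is. So we can run it in the union of a growing sequence of states.
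There it asks finitely many questions, and all late enough members of the
sequence answer them as the union does.

Tracing an error back through a proof, and the finiteness of an oracle
computation, are both old ideas, and we credit them in
Section~\ref{sec:related}. Our contribution is the observation that together
they prove the whole theorem, including the dependence of the realizer on the
structure of the derivation. The proof consists of Lemmas~\ref{lem:use},
\ref{lem:axiom} and \ref{lem:rule} and Theorem~\ref{thm:main}. From \cite{BdL10} we
take only the definitions and the statement. The realizers constructed there, for an
arbitrary merge, are recovered afterwards in Proposition~\ref{prop:merge}.

\section{Quantifier free arithmetic with the $\EM$ axioms}

The language $\mathcal L_0$ has variables, $\mathsf 0$, $\Succ$, equality,
symbols for the primitive recursive functions and predicates, and the
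propositional connectives. The language $\mathcal L_1$ adds, for each
$(k+1)$-ary predicate symbol $\PP$ of $\mathcal L_0$, a $k$-ary predicate
symbol $\chi_\PP$ and a $k$-ary function symbol $\varphi_\PP$. These stand for
$\exists y\,\PP(\vec x,y)$ and for a choice of such a $y$. Neither language has
quantifiers.

The axioms of $\PRA+\EM$ are the axioms of intuitionistic propositional logic
and of equality over $\mathcal L_1$, the arithmetical axioms of $\PRA$ (the
primitive recursive definitions and $\neg\,\Succ(\mathsf 0)=\mathsf 0$), and
all formulas
\[
(\chi)\quad \PP(\vec t,u)\to\chi_\PP(\vec t\,),
\qquad\qquad
(\varphi)\quad \chi_\PP(\vec t\,)\to\PP(\vec t,\varphi_\PP(\vec t\,)).
\]
The rules are
\[
\frac{B\qquad B\to C}{C}\ \mathrm{MP}
\qquad
\frac{B}{B[t/x]}\ \mathrm{SUB}
\qquad
\frac{B[\mathsf 0/x]\qquad B\to B[\Succ(x)/x]}{B[t/x]}\ \mathrm{IND}.
\]
A \emph{derivation} is a finite tree of inferences with axioms at its leaves.
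Each use of SUB or IND records its $B$, $x$ and $t$. In \cite{BdL10} the terms
$\vec t,u$ of the axioms and the term $t$ of IND are variables, so every
derivation considered there is one of ours.

\section{States of knowledge and convergence}

We first recall the notions from \cite{BdL10} that occur in the theorem. We
also name infinite consistent sets, which will serve as limits of states.

\begin{definition}[Atoms and States]
An \emph{atom} is a triple $\atom{\PP,\vec m,n}$, where $\PP$ is a predicate
symbol of $\mathcal L_0$ and $\PP(\vec m,n)$ is true in the standard model. It
\emph{answers} the \emph{question} $(\PP,\vec m)$. A set $U$ of atoms is
\emph{consistent} if it contains at most one answer to each question. An atom
is \emph{new for} $U$ if $U$ contains no answer to its question. A \emph{state}
is a finite consistent set, and $\States$ is the set of states.
\end{definition}

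\begin{definition}[Truth in a Consistent Set]\label{def:truth}
A consistent set $U$ expands the standard model to an $\mathcal L_1$-structure.
If $\atom{\PP,\vec m,n}\in U$, then $\chi_\PP(\vec m)$ is true and
$\varphi_\PP(\vec m)=n$. If $U$ has no answer to $(\PP,\vec m)$, then
$\chi_\PP(\vec m)$ is false and $\varphi_\PP(\vec m)=0$. A \emph{valuation}
$\rho$ assigns numbers to the variables, all but finitely many of them $0$. We
write $t^U_\rho$ for the value of $t$, and $U,\rho\models A$ for the truth of
$A$, in this structure.
\end{definition}

This is ordinary two-valued semantics, so substitution behaves as usual:
\begin{equation}\label{eq:subst}
U,\rho\models B[t/x]\iff U,\rho[x\mapsto t^U_\rho]\models B.
\end{equation}
Given variables $\vec x=x_1,\dots,x_k$ and $\vec m\in\Nat^k$, we let
$\rho_{\vec m}$ send each $x_i$ to $m_i$ and every other variable to $0$.

\begin{definition}[Strong Convergence and Individuals]
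A map $f:\States\to X$ is \emph{strongly convergent} if the sequence
$f(s_0),f(s_1),\dots$ is eventually constant whenever
$s_0\subseteq s_1\subseteq\cdots$ are states. An \emph{individual} is a
strongly convergent map $\alpha:\States\to\Nat$. For a tuple of individuals we
put $\vec\alpha(s)=(\alpha_1(s),\dots,\alpha_k(s))$.
\end{definition}

A \emph{query algorithm} is a deterministic algorithm whose only access to a
consistent set $U$ is to ask a question $(\PP,\vec m)$. It receives the answer
contained in $U$, or else the reply ``none''. For example, $t^U_\rho$ and the
truth value of $U,\rho\models A$ are computed in this way, with one query for
each occurrence of a symbol $\chi_\PP$ or $\varphi_\PP$.

\begin{lemma}[Finite Use]\label{lem:use}
Let $M(\vec m,U)$ be computed by a query algorithm that halts for every
$\vec m\in\Nat^k$ and every consistent $U$, finite or infinite. If
$\vec\alpha$ are individuals, then $s\mapsto M(\vec\alpha(s),s)$ is strongly
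convergent.
\end{lemma}

\begin{proof}
Let $s_0\subseteq s_1\subseteq\cdots$ be states. Their union $U$ is consistent,
since any two of its atoms lie in a common $s_i$. There is an $\vec m$ with
$\vec\alpha(s_i)=\vec m$ for all large $i$. The run on $(\vec m,U)$ halts, so
it asks finitely many questions. If $U$ answers one of them, that answer lies
in $s_i$ for all large $i$. If $U$ does not, then no $s_i$ does. Hence for all
large $i$ the run on $(\vec\alpha(s_i),s_i)$ is, step by step, the run on
$(\vec m,U)$, and has the same output.
\end{proof}

\section{Interactive realizers by backtracing}

We can now say what is to be constructed.

\begin{definition}[Realizers and Forcing]\label{def:realizer}
An \emph{interactive realizer} is a map $r:\States\to\States$ such that:
\begin{enumerate}
\item $r$ is strongly convergent;
\item $r(s)\cup s$ is consistent for every $s$;
\item $r(s)\cap s=\emptyset$ for every $s$.
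\end{enumerate}
Put $\Prefix(r)=\{s\in\States\mid r(s)\subseteq s\}$. If the variables of $A$
are among $\vec x$, we write $r\Vdash\vec\alpha:A$ when
$s,\rho_{\vec\alpha(s)}\models A$ for every $s\in\Prefix(r)$.
\end{definition}

\begin{remark}
In \cite{BdL10} the last condition says that $\vec\alpha(s)$ belongs to the
extension of $A$ at $s$. That extension is defined by evaluating the monadic
interpretation of $A$ at $s$, in a constant environment. Written out, the
clauses for this evaluation are those of Definition~\ref{def:truth} with $U=s$,
so the two definitions agree.
\end{remark}

In the next two lemmas $U$ is any consistent set. We begin with the axioms.

\begin{lemma}[False Axioms]\label{lem:axiom}
An axiom that is false at $U,\rho$ is a $(\chi)$-axiom
$\PP(\vec t,u)\to\chi_\PP(\vec t\,)$, and in that case
$\atom{\PP,\vec t^{\,U}_\rho,u^U_\rho}$ is an atom new for $U$.
\end{lemma}

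\begin{proof}
The logical, equality and arithmetical axioms hold in every expansion of the
standard model. The $(\varphi)$-axioms hold too: if $\chi_\PP(\vec m)$ is true,
then $\atom{\PP,\vec m,\varphi_\PP(\vec m)}$ belongs to $U$, and so is an atom.
A false $(\chi)$-axiom has a true antecedent, so the displayed triple is an
atom. It has a false consequent, so this atom is new for $U$.
\end{proof}

Next we list the finitely many facts on which an inference relies, once its
variables have numerical values.

\begin{definition}[Instances and their Premises]\label{def:premises}
An \emph{instance} is a pair $(D,\rho)$ of a derivation and a valuation. It is
\emph{true} or \emph{false} in $U$ according as the conclusion of $D$ is true
or false at $U,\rho$. Suppose that $D$ ends with a rule, with immediate
subderivations $D_1$ and, except for SUB, $D_2$, from left to right. The
\emph{premises} of $(D,\rho)$ in $U$ form the following list, where
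$n=t^U_\rho$:
\[
\begin{array}{ll}
\mathrm{MP}: & (D_1,\rho),\ (D_2,\rho);\\[1mm]
\mathrm{SUB}: & (D_1,\rho[x\mapsto n]);\\[1mm]
\mathrm{IND}: & (D_1,\rho),\ (D_2,\rho[x\mapsto 0]),\ \dots,\
                (D_2,\rho[x\mapsto n-1]).
\end{array}
\]
\end{definition}

\begin{lemma}[False Conclusions]\label{lem:rule}
If $D$ ends with a rule and $(D,\rho)$ is false in $U$, then one of its
premises is false in $U$.
\end{lemma}

\begin{proof}
Suppose that all the premises are true. For MP the conclusion is true by the
truth table of $\to$, and for SUB by \eqref{eq:subst}. For IND, let $B_j$ mean
$U,\rho[x\mapsto j]\models B$. By \eqref{eq:subst} the premises say that $B_0$
holds and that $B_j$ implies $B_{j+1}$ for each $j<n$. So $B_n$ holds, which by
\eqref{eq:subst} is the truth of the conclusion.
\end{proof}

\begin{definition}[Backtracing]\label{def:bt}
Define $\bt(D,\rho,U)$ by recursion on $D$:
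\begin{enumerate}
\item if $(D,\rho)$ is true in $U$, return $\emptyset$;
\item if it is false and $D$ is an axiom, return $\{a\}$, where $a$ is the atom
      given by Lemma~\ref{lem:axiom};
\item if it is false and $D$ ends with a rule, return $\bt(D',\rho',U)$, where
      $(D',\rho')$ is its first false premise, which exists by
      Lemma~\ref{lem:rule}.
\end{enumerate}
\end{definition}

\begin{theorem}[Interactive Realizability Theorem]\label{thm:main}
Suppose that $\PRA+\EM\vdash A$ and that the variables of $A$ are among
$\vec x=x_1,\dots,x_k$. For all individuals
$\vec\alpha=\alpha_1,\dots,\alpha_k$ there is a realizer $r(\vec\alpha)$,
recursive in $\vec\alpha$, such that $r(\vec\alpha)\Vdash\vec\alpha:A$.

Moreover the realizer is built by recursion on the proof: for any derivation
$D$ of $A$ one can take
\[
r(\vec\alpha)(s)=\bt(D,\rho_{\vec\alpha(s)},s),
\]
and then $\Prefix(r(\vec\alpha))=\{s\mid s,\rho_{\vec\alpha(s)}\models A\}$.
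\end{theorem}

\begin{proof}
Each call of $\bt$ evaluates finitely many terms and formulas, and then stops
or passes to a proper subderivation. So $\bt(D,\rho_{\vec m},U)$ is computed by
a query algorithm that halts for every $\vec m$ and every consistent $U$.
Therefore $r(\vec\alpha)$ is recursive in $\vec\alpha$, and it is strongly
convergent by Lemma~\ref{lem:use}.

If $s,\rho_{\vec\alpha(s)}\models A$, then $r(\vec\alpha)(s)=\emptyset$.
Otherwise the computation visits only false instances, so it stops at clause~2
and returns a single atom new for $s$. In both cases $r(\vec\alpha)(s)$ is a
state, disjoint from $s$, whose union with $s$ is consistent. Thus
$r(\vec\alpha)$ is a realizer. Its value is included in $s$ exactly in the
first case. This identifies $\Prefix(r(\vec\alpha))$ and gives
$r(\vec\alpha)\Vdash\vec\alpha:A$.
\end{proof}

\begin{remark}
The construction is compositional: $\bt(D,\cdot,\cdot)$ is obtained from the
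maps $\bt(D_i,\cdot,\cdot)$ by evaluation of the terms and formulas of the last
inference, definition by cases and, for IND, one bounded search. Code states as
lists, so that answering a query is primitive recursive, and restrict
valuations to the variables of $D$. Induction on $D$ then shows that
$\bt(D,\rho,s)$ is primitive recursive in $\rho$ and $s$. In particular $r$ is
definable in G\"odel's system $\mathbf T$, as a functional of $\vec\alpha$.

The realizer depends on $D$ and not just on $A$. Let $\PP(x,y)$ be $x<y$. For
any numeral $n>0$, derive $\chi_\PP(\mathsf 0)$ by MP from a $\PRA$ derivation
of $\PP(\mathsf 0,n)$ and the axiom $\PP(\mathsf 0,n)\to\chi_\PP(\mathsf 0)$.
At the empty state the realizer returns $\{\atom{\PP,0,n}\}$, the witness that
this derivation uses.
\end{remark}

The two consequences drawn in \cite{BdL10} follow at once.

\begin{corollary}
Let $D$ be a derivation of $A$, and let $r=r(\vec\alpha)$ be as in the theorem.
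\begin{enumerate}
\item From any state $s_0$, the iteration $s_{i+1}=s_i\cup r(s_i)$ reaches a
      state $s$ with $s,\rho_{\vec\alpha(s)}\models A$. In particular, if $A$
      is $\PP(\vec x,t)$ and $\vec\alpha$ is constantly $\vec m$, then the
      value of $t$ there is an $n$ such that $\PP(\vec m,n)$.
\item If $D$ contains no $(\chi)$-axiom, then $r$ is constantly $\emptyset$ and
      $A$ is true in every state under every valuation.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The $s_i$ form a weakly increasing sequence of states. By convergence,
$r(s_{i+1})=r(s_i)\subseteq s_{i+1}$ for some $i$, so $s_{i+1}\in\Prefix(r)$.
(2) Backtracing from a false instance would end at a $(\chi)$-axiom of $D$.
\end{proof}

Merges played no part in the proof, but the same lemmas account for them. A
\emph{merge} \cite{BdL10} is an associative operation $\otimes$ on $\States$,
with unit $\emptyset$, such that $s\otimes s'\subseteq s\cup s'$, and
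$s\otimes s'=\emptyset$ only if $s=s'=\emptyset$. \emph{Unfold} $(D,\rho)$ in
$U$ by repeatedly replacing each instance that ends with a rule by the list of
its premises, until only axioms remain. Let $L(D,\rho,U)$ list, in order, the
atoms that Lemma~\ref{lem:axiom} assigns to the false ones.

\begin{proposition}[Realizers with an Arbitrary Merge]\label{prop:merge}
Let $D$, $A$, $\vec\alpha$ be as in Theorem~\ref{thm:main}, and let $\otimes$
be a merge. Put $r^\otimes(s)=\{a_1\}\otimes\cdots\otimes\{a_l\}$, where
$L(D,\rho_{\vec\alpha(s)},s)=a_1,\dots,a_l$. Then $r^\otimes$ is a realizer and
$r^\otimes\Vdash\vec\alpha:A$.
\end{proposition}

\begin{proof}
For every $U$ the unfolding branches finitely and is no deeper than $D$. So
Lemma~\ref{lem:use} applies to $L$, and $r^\otimes$ is strongly convergent. The
state $r^\otimes(s)$ consists of atoms new for $s$, which gives conditions 2
and 3 of Definition~\ref{def:realizer}. If $r^\otimes(s)\subseteq s$, it is
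therefore empty, and so $l=0$. Then $s,\rho_{\vec\alpha(s)}\models A$, since
otherwise backtracing would find a false axiom in the unfolding.
\end{proof}

By associativity, $r^\otimes$ merges the realizers of the two premises at MP,
and those of the base and the first $n$ steps at IND. These are the clauses of
\cite{BdL10}. A merge can supply several atoms at once, whereas backtracing
supplies one.

\section{Related works}\label{sec:related}

\emph{The original proof.}
The theorem, and the notions of state, individual, realizer, forcing and merge,
are due to Berardi and de'Liguoro \cite{BdL10}; see also \cite{BdL12}. Their
proof keeps the invariant that each subderivation has a realizer for all
individuals. It must therefore show that terms denote individuals, that merging
preserves realizers, and that induction on numbers lifts to individuals. This
is what global functions, the density theorem and the algebra of merges are
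used for. Here the rules are examined only at numbers and in a fixed structure,
and individuals enter only in the last step, through Lemma~\ref{lem:use}.

\medskip\noindent
\emph{Interactive realizability with quantifiers.}
Aschieri and Berardi \cite{AB10} treat $\HA+\EM$. They extend system
$\mathbf T$ with states and a consistent union, prove a convergence property of
this calculus, and then prove adequacy rule by rule. Birolo \cite{Bir13}
organizes the soundness proof around a combination of state and exception
monads. Berger and Oliva \cite{BO26} present learning realizability as an
instance of a general uniform interpretation. These works cover quantified
formulas, which we do not. Restricted to the quantifier free case, they still
assign realizers to the rules and combine the results of subproofs, and
convergence has to be established for the terms so obtained. Backtracing
removes the term assignment and the combining operation. What remains of
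adequacy is the ordinary soundness of three rules.

\medskip\noindent
\emph{Finite use and update procedures.}
Lemma~\ref{lem:use} is the use principle of recursion theory \cite{Soa87},
stated for states. The corresponding continuity argument underlies Avigad's
fixed point theorem for update procedures \cite{Avi02}. Infinite states, with
continuity understood as asking finitely many questions, appear in
\cite{BdL14}. Correcting one false axiom at a time goes back to the
$\varepsilon$-substitution method \cite{HB39}.

\medskip\noindent
\emph{Following false formulas.}
The word ``backtracing'' is borrowed from Shapiro \cite{Sha83}, who locates a
false hypothesis by testing the steps of a deduction against a model. In proof
complexity, the same walk turns a refutation into a procedure that finds a
falsified clause \cite{Kra95}. Choosing a premise by a test, instead of
collecting the output of all premises, also parallels the difference between
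G\"odel's Dialectica interpretation \cite{God58} and the Diller--Nahm variant
\cite{DN74}. We know of no earlier proof of the Interactive Realizability
Theorem by this walk.

\section{Conclusions}

A derivation in $\PRA+\EM$ can be used directly as an interactive realizer. The
soundness of its rules leads from a false conclusion to a missing witness, and
the finiteness of that path gives convergence. Like the original proof, ours is
classical at one point, where it asks whether a question is ever answered along
a sequence of states. It gives no bound on the number of learning steps; for a
constructive analysis of such bounds see \cite{Asc12}. It also relies on every
formula of the derivation being decidable in a state, so quantified formulas
would need a further idea.

\end{document}
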